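\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\pagestyle{plain}

\title{Solvable extensions of $\bbC(t)$ have the strict order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an algebraic extension of $\bbC(t)$ has the strict order property as soon as one finite group is not involved in its Galois group, or one positive integer does not divide its degree. So does every proper extension of $\bbC$ with fewer than $2^{\aleph_0}$ generators. These results follow from a local criterion that applies to any field containing $\ovl{\bbQ}$. The criterion also shows that if such a field is stable or simple, then all of its $p$-adic completions are algebraically closed.
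\end{abstract}

\maketitle

\section{The main theorem}

The \emph{stable fields conjecture} says that an infinite stable field is separably closed. It holds for large fields, by Johnson, Tran, Walsberg, and Ye~\cite{JTWY}, and in positive characteristic, by Conant, Freitag, Terry, and Ye~\cite{CFTY}. A recent preprint~\cite{New} constructs a counterexample in characteristic zero. One would therefore like to know which algebraic properties of a field force instability.

For a long time the basic open case was $\bbC(t)$. Building on Scanlon's study of isogenies~\cite{Scanlon}, Dembner and Franklin~\cite{DF} proved that $\bbC(t)$ has the \emph{strict order property}: some uniformly definable family of sets contains arbitrarily long strict chains. This was found independently in~\cite{CFTY}, with an existential formula. We extend the result to fields that are very far from finitely generated.

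Say that a finite group is \emph{involved} in a profinite group if it is a continuous quotient of a closed subgroup.

\begin{theorem}\label{thm}
Let $k$ be an algebraically closed field of characteristic zero, and let $K$ be a finite extension of a proper purely transcendental extension of $k$. Then $\Th(M)$ has the strict order property in each of the following cases.
\begin{enumerate}
\item $M/K$ is algebraic, and some finite group is not involved in the Galois group of its Galois closure.
\item $M/K$ is algebraic, and some positive integer divides the degree of no finite subextension.
\item $M$ is a proper extension of $k$ generated by fewer than $|k|$ elements.
\end{enumerate}
\end{theorem}

The theorem of~\cite{DF} is the case $M=K=\bbC(t)$. Case (1) includes every field between $\bbC(t)$ and its closure under radicals, and also the compositum of all extensions of $\bbC(t)$ of degree at most $d$. Case (3) includes every algebraic extension of $\bbC(t)$ with countably many branch points.

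Since $\ovl{\bbC(t)}$ is stable, each case is the best possible of its kind. Case (1) covers every class of finite groups closed under subgroups and quotients, except the class of all finite groups. Case (2) covers every supernatural degree except that of $\ovl{\bbC(t)}$. In case (3) one cannot allow $|k|$ generators.

All three cases come from one criterion. Throughout, absolute values are real-valued and non-archimedean, and definability allows parameters. Recall from~\cite{Shelah} that for $n\geq 3$, a theory has $\mathrm{SOP}_n$ if some definable binary relation has an infinite transitive chain in some model, but no directed $n$-cycle. The strict order property implies every $\mathrm{SOP}_n$, and a stable or simple theory has none of them.

\begin{theorem}\label{thm:local}
Let $M$ be a field of characteristic zero with an algebraically closed subfield $k$. Let $\Sigma$ be the set of nontrivial absolute values on $k$, up to equivalence, that extend to an absolute value on $M$ whose completion is not algebraically closed.
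\begin{enumerate}
\item If $\Sigma$ is uncountable, then $\Th(M)$ has the strict order property.
\item If $\Sigma$ is nonempty, then $\Th(M)$ has $\mathrm{SOP}_n$ for every $n\geq 3$.
\item If $\Sigma$ is nonempty and $k$ is definable in $M$, then $\Th(M)$ has the strict order property.
\end{enumerate}
\end{theorem}

In particular, every $p$-adic completion of a stable or simple field containing $\ovl{\bbQ}$ is algebraically closed. This is an analogue of the Frey--Prestel theorem on henselizations of pseudo algebraically closed fields~\cite[Section 11.5]{FJ}.

Two ideas in the proof of Theorem~\ref{thm:local} are borrowed. The chain of marked isogenies is that of~\cite{DF}. The use of a valuation that is nontrivial on the constants, to show that a step of such a chain is strict, comes from~\cite[Section 3]{CFTY}, where it is carried out for $2$-torsion over $\bbC(t)$. In our fields we have no control over Mordell--Weil groups, so we do not try to define the isogeny relation. We compare images of Kummer maps instead, and we use a linear system on a modular curve to make many steps strict at once. This is done in Section~\ref{sec:cusps}. Section~\ref{sec:one} treats the case of a single absolute value.

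\begin{proof}[Proof of Theorem~\ref{thm}]
We assume Theorem~\ref{thm:local}, and show in each case that $\Sigma$ is uncountable.

Fix a prime $p$. There are uncountably many $p$-adic absolute values on $\ovl{\bbQ}$, and each extends to $k$. For (1) and (2) we show that all these extensions lie in $\Sigma$. In case (2) there is a prime $\ell$ that divides the degrees of the finite subextensions to a bounded power. After replacing $K$ by a finite subextension, we may assume that all these degrees are prime to $\ell$.

Extend the given absolute value of $k$ by the Gauss norm to a purely transcendental extension over which $K$ is finite, and then to $K$. The residue field of the completion $\widehat K$ is a finite extension of a rational function field. It is therefore Hilbertian, and every finite symmetric group is a Galois group over it~\cite[Chapters 13 and 16]{FJ}. Lifting to unramified extensions, we see that the same is true over $\widehat K$.

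A $K$-embedding of $M$ into an algebraic closure of $\widehat K$ gives an absolute value on $M$, whose completion is also the completion of $\widehat K M$. By Krasner's lemma, the henselian field $\widehat KM$ is algebraically closed in its completion. So it is enough to find an embedding for which $\widehat KM$ is not algebraically closed.

In case (1), any embedding will do. Otherwise the absolute Galois group of $\widehat K$ would embed in the Galois group of the Galois closure of $M/K$, which would then involve every finite group.

In case (2), the degree of a finite subextension $K'/K$ is the sum of its local degrees. Hence $K'$ has an embedding for which $[\widehat KK':\widehat K]$ is prime to $\ell$. These embeddings form an inverse system of finite nonempty sets, and an element of the inverse limit is an embedding of $M$. For this embedding, $\widehat KM$ contains no extension of $\widehat K$ of degree $\ell!$, so it is not algebraically closed.

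In case (3), if $k$ is countable then $M/k$ is finitely generated, and (1) applies with $K=M$. Suppose $k$ is uncountable, and choose a transcendence basis $\mathcal C$ of $M/k$ among the generators. There is a subfield $k_0\subset k$ with $|k_0|<|k|$ such that every generator is algebraic over $k_0(\mathcal C)$. Let $\mathcal B$ be a transcendence basis of $k/k_0$; it is uncountable. Pick $s\in\mathcal B$ and $t\in\mathcal C$, and let $\kappa$ be the algebraic closure of $k_0((\mathcal B\cup\mathcal C)\setminus\{s,t\})$. Then $s,t$ are algebraically independent over $\kappa$, and
\[ M\subset \ovl{\kappa(s)}\cdot\ovl{\kappa(t)}. \]
Let $\kappa'=\kappa(\tau^{1/m}:m\geq1)$, with $\tau$ an indeterminate. For each $b$ in the uncountable field $\kappa\cap k$, Puiseux's theorem gives $\kappa$-embeddings of $\ovl{\kappa(s)}$ and $\ovl{\kappa(t)}$ into the field of Puiseux series in $x$ over $\kappa'$, with
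\[ s\mapsto b+x,\qquad t\mapsto\tau x. \]
Algebraically independent extensions of $\kappa$ are linearly disjoint, so the two maps combine to embed $M$. Give $M$ the $x$-adic absolute value. The unit $1+t/(s-b)$ has residue $1+\tau$, which is not a square in $\kappa'$. Thus the completion of $M$ is not algebraically closed. Finally, $|s-b|<1$ while $|s-b'|=1$ for all other $b'\in\kappa\cap k$. So different choices of $b$ give different elements of $\Sigma$.
\end{proof}

\begin{remark}
The last part of Theorem~\ref{thm:local} gives further examples. Let $M\supset\bbC_p(t)$ be any field of meromorphic functions on the affine line over $\bbC_p$. The Gauss norm on $M$ has residue field $\ovl{\mathbb F}_p(t)$. Analytic maps from the affine line to an elliptic curve are constant~\cite[Section 4.5]{Berkovich}, so the formula $\exists y\,(x^3+y^3=1)$ defines $\bbC_p$. Hence $M$ has the strict order property.
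\end{remark}

\subsection*{Future directions}

The natural complete form of Theorem~\ref{thm:local} would be that the strict order property holds whenever $\Sigma$ is nonempty. We have not proved this: when $\Sigma$ is countable and $k$ is not definable, we obtain only the properties $\mathrm{SOP}_n$. Our results also leave open whether $\Th(\bbC(t))$ is decidable.

\subsection*{AI Declaration}

This paper, including its proofs, was produced by an AI system.

\section{Marked isogenies near the cusps}\label{sec:cusps}

Let $k\subset M$ be as in Theorem~\ref{thm:local}. Given a prime $\ell$ and an integer $d\geq1$, say that a nontrivial absolute value on $M$ has \emph{type} $(\ell,d)$ if the completion $\widehat M$ has an extension $F$ of degree at most $d$ with $F^{\times\ell}\neq F^\times$. If $\widehat M$ is not algebraically closed, then some finite extension of it has a cyclic extension of prime degree. By Kummer theory, the absolute value then has some type. We now fix $\ell$ and $d$.

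A \emph{marked curve} over a field $L\supset k$ is a pair $(E,T)$, where $E/L$ is an elliptic curve with $E[\ell]\subset E(L)$ and $T$ is a point of order $\ell$. For $R\in E(L)$, choose $R'\in E(\ovl L)$ with $\ell R'=R$. The Weil pairing gives a character
\[ \Gal(\ovl L/L)\to\mu_\ell,\qquad \sigma\mapsto e_\ell(\sigma R'-R',T), \]
and we let $\delta_T(R)\in L^\times/L^{\times\ell}$ be the corresponding class. The map $\delta_T$ is a homomorphism, and is compatible with extensions of $L$. Let $G_L(E,T)$ be the group of elements of $L^\times$ whose class lies in $\delta_T(E(L))$. For a marked curve over $M$, put
\[ \Phi(E,T)=\{(L,b): [L:M]\leq 2d,\ b\in G_L(E,T)\}. \]
Here $L$ is coded by a monic irreducible polynomial over $M$, and $b$ by its coordinates in the power basis. Marked curves are coded by Weierstrass coefficients and the coordinates of $T$.

\begin{proposition}\label{prop:sets}
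For every $n\geq2$ there are definable sets $S_1,\dots,S_n\subset M$ with the following properties.
\begin{enumerate}
\item For every absolute value on $M$ of type $(\ell,d)$, the set $S_i$ is a neighborhood of the integer $i$.
\item If $k\cap S_1\cap\dots\cap S_n$ is nonempty, then there are marked curves over $k$ with
\[ \Phi(E_0,T_0)\supsetneq\Phi(E_1,T_1)\supsetneq\dots\supsetneq\Phi(E_n,T_n). \]
\end{enumerate}
\end{proposition}

The proof needs two lemmas. The first supplies the inclusions, and the second is a local test for their strictness.

\begin{lemma}\label{lem:monotone}
The sets $\Phi(E,T)$ are uniformly definable in $M$. If $(E,T)$ and $(E',T')$ are marked curves over $M$, and $\pi\colon E\to E'$ is an isogeny over $M$ with $\pi(T)=T'$, then $\Phi(E,T)\supset\Phi(E',T')$.
\end{lemma}

\begin{proof}
Choose $f,g\in M(E)$ such that $f$ has divisor $\ell(T)-\ell(O)$ and $f\circ[\ell]=g^\ell$. Their degrees depend only on $\ell$, so we can quantify over such pairs. By the definition of the Weil pairing~\cite[Section III.8]{Silverman}, for $R\in E(L)\setminus\{O,T\}$ we have
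\[ f(R)=g(R')^\ell,\qquad \sigma(g(R'))/g(R')=e_\ell(\sigma R'-R',T). \]
Thus $\delta_T(R)$ is the class of $f(R)$. Each of $O$ and $T$ is a sum of two points of $E[\ell]\setminus\{O,T\}$. So $G_L(E,T)$ consists of the products of an element of $L^{\times\ell}$ with one or two values of $f$ on $E(L)\setminus\{O,T\}$. This is a first-order description.

For the second claim, the dual isogeny $\hat\pi$ is adjoint to $\pi$ under the Weil pairing. Hence $\delta_{T'}(R)=\delta_T(\hat\pi R)$ for all $R\in E'(L)$.
\end{proof}

Over a complete field $F$, the \emph{Tate curve} $\bbG_m/q^{\bbZ}$ with $0<|q|<1$ is an elliptic curve whose points over each finite extension $F'$ are, Galois-equivariantly, $F'^\times/q^{\bbZ}$; see~\cite{Tate}. Call a point of order $\ell$ on it \emph{toric} if it lies in the image of $\mu_\ell$.

\begin{lemma}\label{lem:strict}
Fix an absolute value on $M$ of type $(\ell,d)$. Let $(E,T)$ and $(E',T')$ be marked curves over $M$ that become Tate curves over $\widehat M$. If $T'$ is toric and $T$ is not, then $\Phi(E,T)\not\subset\Phi(E',T')$.
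\end{lemma}

\begin{proof}
Let $F/\widehat M$ be as in the definition of type. If a point $R$ of a Tate curve is represented by $u\in F^\times$, we can take $R'=u^{1/\ell}$, and then
\[ \sigma R'-R'=\sigma(u^{1/\ell})/u^{1/\ell}\in\mu_\ell. \]
The Weil pairing is alternating and nondegenerate. So pairing with $T'$ kills $\mu_\ell$, while pairing with $T$ is an automorphism of $\mu_\ell$. Therefore
\[ G_F(E',T')=F^{\times\ell},\qquad G_F(E,T)=F^\times. \]
It follows that $U=\{R\in E(F):\delta_T(R)\neq1\}$ is nonempty. It is open, being a union of cosets of the open subgroup $\ell E(F)$.

By Krasner's lemma, $F$ has a dense subfield $L_0\supset M$ with $[L_0:M]\leq d$. The coordinate $x\colon E(F)\to F$ is a local homeomorphism away from $E[2]$, so there is $R\in U$ with $x(R)\in L_0$. The field $L=L_0(y(R))\subset F$ has degree at most $2d$ over $M$. Let $b\in L^\times$ represent $\delta_T(R)$. Then $b\in G_L(E,T)$. But $b$ is not an $\ell$th power in $F$, so $b\notin G_L(E',T')$.
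\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
Let $N=\ell^{n+1}$, and let $Y(N)$ be the fine moduli space over $k$ of triples $(E,P,Q)$, where $P,Q$ is a basis of $E[N]$. To a point $\xi=(E,P,Q)\in Y(N)(M)$ we attach the curves
\[ E_j=E/\langle (N/\ell^j)Q\rangle,\qquad 0\leq j\leq n, \]
and we let $T_j\in E_j$ be the image of $(N/\ell)P$. The group $E_j[\ell]$ is generated by $T_j$ and the image of $(N/\ell^{j+1})Q$, so these are marked curves. The quotient maps respect the markings. By Lemma~\ref{lem:monotone}, the sets $\Phi(E_j,T_j)$ decrease with $j$. Call $\xi$ \emph{strict at $i$} if $\Phi(E_{i-1},T_{i-1})\neq\Phi(E_i,T_i)$. This is a definable condition on $\xi$.

We first find, for each $1\leq i\leq n$, a cusp near which every point is strict at $i$. Let $\zeta\in k$ be a primitive $N$th root of unity, and consider the triple
\begin{equation}\label{eq:tate}
E=\bbG_m/s^{N\bbZ},\qquad P=s,\qquad Q=\zeta s^{-\ell^{i-1}}
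\end{equation}
over $k(\!(s)\!)$. The value $e_N(P,Q)=e_N(s,\zeta)$ does not depend on $i$, so these $n$ triples lie on the same component of $Y(N)$. Let $X$ be its smooth compactification. The triple~\eqref{eq:tate} determines a cusp $c_i\in X(k)$, at which $s$ is a local parameter~\cite[Chapter VII]{DR}. The image of $\mu_N$ in $E$ is $\langle\ell^{i-1}P+Q\rangle$, so the cusps $c_i$ are distinct.

Take an absolute value of type $(\ell,d)$. The series defining~\eqref{eq:tate} converge for $0<|s|<1$. By the inverse function theorem, every $\xi\in X(M)\setminus\{c_i\}$ close enough to $c_i$ is given over $\widehat M$ by~\eqref{eq:tate}, for some such $s\in\widehat M$. Put
\[ m=\ell^{i-1},\qquad r=s^{Nm/\ell},\qquad \omega=\zeta^{N/\ell}. \]
The point $(N/m)Q$ generates $\mu_m$. Hence $u\mapsto u^m$ identifies $E_{i-1}$ with $\bbG_m/r^{\ell\bbZ}$, and $T_{i-1}$ with $r$, which is not toric. The same map sends $(N/\ell^i)Q$ to $\omega r^{-1}$. Hence $E_i=\bbG_m/(\omega^{-1}r)^{\bbZ}$, and $T_i$ is the class of $r$, which is now the toric point $\omega$. By Lemma~\ref{lem:strict}, $\xi$ is strict at $i$.

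Next we transfer these neighborhoods to the affine line. The Manin--Drinfeld theorem~\cite{Manin,Drinfeld} says that the difference of two cusps of $X$ is torsion in its Jacobian. So there are an integer $e\geq1$ and a line bundle on $X$ with sections $h_1,\dots,h_n$, such that $h_i$ has divisor $e\,c_i$. For $\lambda\in M$ put
\[ H_\lambda=\sum_{i=1}^n p_i(\lambda)h_i,\qquad p_i(\lambda)=\prod_{1\leq j\leq n,\ j\neq i}(\lambda-j). \]
Let $S_i$ be the set of $\lambda\in M$ such that every zero of $H_\lambda$ in $X(M)$ is either $c_i$ or a noncuspidal point that is strict at $i$. This set is definable.

To prove (1), let $\varepsilon>0$. If $\lambda$ is close enough to $i$, then $|p_j(\lambda)|<\varepsilon|p_i(\lambda)|$ for all $j\neq i$. The sections $h_1,\dots,h_n$ have no common zero. So every zero $\xi$ of $H_\lambda$ satisfies
\[ |(h_i/h_j)(\xi)|<\varepsilon\qquad\text{for some }j\neq i. \]
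The map $h_i/h_j\colon X\to\bbP^1$ is finite, and $c_i$ is its only zero. By continuity of roots, taking $\varepsilon$ small forces $\xi$ into any prescribed neighborhood of $c_i$. Hence $\lambda\in S_i$ for all $\lambda$ near $i$.

To prove (2), let $\lambda\in k$ lie in every $S_i$. Our line bundle has positive degree and $k$ is algebraically closed, so $H_\lambda$ has a zero $\xi\in X(k)$. If $\xi$ were a cusp, it would equal both $c_1$ and $c_2$. So $\xi$ is noncuspidal, and it is strict at every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(1)]
There are only countably many types. So for some $(\ell,d)$ there are infinitely many absolute values $|\cdot|_1,|\cdot|_2,\dots$ on $M$ of type $(\ell,d)$, whose restrictions to $k$ are nontrivial and pairwise inequivalent. Given $n\geq 2$, weak approximation provides $\lambda\in k$ with $|\lambda-i|_i$ as small as we like for all $i\leq n$. By Proposition~\ref{prop:sets}, the uniformly definable family $\Phi$ contains a strict chain of length $n$.
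\end{proof}

\begin{remark}
In Theorem~\ref{thm} and Theorem~\ref{thm:local}(1), the witnessing formula can be taken to be existential. Indeed, the curves in the chain are defined over $k$, so $\delta_T$ vanishes on the infinite group $E(k)$. Hence $b\in L^\times$ lies in $G_L(E,T)$ if and only if $b=f(R)z^\ell$ for some affine point $R\in E(L)$ and some $z\in L$. Now allow $L$ to be given by any monic separable polynomial of degree at most $2d$, and require $b$ to be a unit. The resulting formula is existential. It holds if and only if it holds in each factor of $L$, so it still defines a strict chain.
\end{remark}

\section{A single absolute value}\label{sec:one}

With only one absolute value, the sets of Proposition~\ref{prop:sets} may have no common point in $k$. We show that in this situation the absolute value can be partly recovered from the field structure.

Fix an absolute value on $M$ that is nontrivial on $k$, and let $\mcO\subset M$ be its valuation ring.

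\begin{proposition}\label{prop:bounded}
Let $S_1,\dots,S_n\subset M$ be definable sets such that $S_i$ is a neighborhood of $i$ and $k\cap S_1\cap\dots\cap S_n=\varnothing$. Then $k\cap\mcO$ is contained in a bounded definable subset of $M$.
\end{proposition}

Choose $c\in k$ with $0<|c|<1$ such that $i+c\mcO\subset S_i$ for all $i$. Then
\[ A=\bigcup_{i=1}^n\Big\{\frac{c}{x-i}:x\in M\setminus S_i\Big\} \]
is a definable subset of $\mcO$, and for every $x\in k$ one of the elements $c/(x-i)$ lies in $A$. Conditions of this shape limit the number of valuation rings that can contain $A$, an idea used in Johnson's work on dp-finite fields~\cite{Johnson}. If the proposition fails, we will find too many such rings in an elementary extension.

Let $M'\succeq M$. Call a valuation ring $V$ of $M'$ \emph{admissible} if it contains $\mcO$ and $A(M')$, and $c$ is not a unit of $V$. The valuation ring $V[1/c]$ then contains $M=\mcO[1/c]$, and its maximal ideal is $\bigcap_m c^mV$. Let $\rho_V$ be the corresponding place, which is the identity on $M$. For $y\in M'$ we have
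\begin{equation}\label{eq:place}
\rho_V(y)=i\quad\Longrightarrow\quad y\in S_i(M').
\end{equation}
Indeed, otherwise $c/(y-i)$ would be an element of $A(M')\subset V$ that $\rho_V$ sends to $\infty$.

\begin{lemma}\label{lem:chevalley}
Suppose that $z\in M'$ lies in $B(M')$ for no bounded definable set $B\subset M$. Then there is an admissible $V$ with $\rho_V(z)=\infty$.
\end{lemma}

\begin{proof}
Note that $z\neq0$. Let $R_0$ be the ring generated by $\mcO$ and $A(M')$, and let $R=R_0[c^{-m}z^{-1}:m\geq0]$. By Chevalley's extension theorem, it is enough to show that $c$ is not a unit of $R$. If it is, then for some $e\geq 1$, $m\geq0$ and $r_0,\dots,r_e\in R_0$ we have
\begin{equation}\label{eq:integral}
(1-cr_0)z^e=c^{-m}(r_1z^{e-1}+\dots+r_e).
\end{equation}
Each $r_j$ is the value of a polynomial over $\mcO$ at a tuple from $A(M')$. So there is a definable set $C\subset\mcO$ with all $r_j\in C(M')$. Let $B\subset M$ be the set of solutions of all equations~\eqref{eq:integral} with this $e$ and $m$, and with $r_0,\dots,r_e\in C$. In each of these equations $|1-cr_0|=1$, so the elements of $B$ have absolute value at most $|c|^{-m}$. Thus $B$ is bounded and definable, and $z\in B(M')$. This is a contradiction.
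\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Suppose the conclusion fails. By scaling, none of the sets $k\cap c^m\mcO$ is contained in a bounded definable set. Bounded definable sets are closed under finite unions. So there is an ultrafilter $\mcU$ on $k$ that contains every $k\cap c^m\mcO$, and contains $k\setminus B$ for every bounded definable $B$.

We claim that for each $1\leq j\leq n$ there are an elementary extension $(M',k')$ of the pair $(M,k)$, an element $y\in k'$, and admissible rings $V_1,\dots,V_j\subset M'$ with
\[ \rho_{V_i}(y)=i\qquad\text{for }1\leq i\leq j. \]
For $j=n$, this and~\eqref{eq:place} put $y$ in $k'\cap S_1(M')\cap\dots\cap S_n(M')$, which contradicts elementarity.

For $j=1$, take $M'=M$, $V_1=\mcO$ and $y=1$. Given the data for $j$, let $(M'',k'')$ be the ultrapower of $(M',k')$ by $\mcU$, and let $z\in k''$ be the class of the inclusion $k\to k'$. The ultrapowers $W_i$ of the rings $V_i$ are admissible. Both $y-i$ and $z$ lie in $c^mW_i$ for every $m$, so
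\[ \rho_{W_i}(y)=i,\qquad\rho_{W_i}(z)=0\qquad\text{for }1\leq i\leq j. \]
By the choice of $\mcU$, Lemma~\ref{lem:chevalley} applies to $z\in M''$. It gives an admissible $W_{j+1}$ with $\rho_{W_{j+1}}(z)=\infty$. If $\rho_{W_{j+1}}(y)$ is finite, put
\[ y'=\frac{y+(j+1)z}{1+z}. \]
Otherwise $y$ is transcendental over $k$, and we put $y'=g(y)$, where $g$ is a rational function over $k$ with $g(i)=i$ for $1\leq i\leq j$ and $g(\infty)=j+1$. In both cases $y'\in k''$ and $\rho_{W_i}(y')=i$ for $1\leq i\leq j+1$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(2) and (3)]
Choose an absolute value on $M$ that witnesses $\Sigma\neq\varnothing$, and let $(\ell,d)$ be a type for it. If the family $\Phi$ has arbitrarily long strict chains, then $\Th(M)$ has the strict order property and we are done. Otherwise, Propositions~\ref{prop:sets} and~\ref{prop:bounded} give a bounded definable set $B\supset k\cap\mcO$. Choose $a\in k^\times$ so small that every element of $aB$ has absolute value less than $1$. In particular $|a|<1$.

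Consider the relation $y/x\in aB$ on $M^\times$. It holds for $(x,y)=(a^i,a^j)$ whenever $i<j$. It implies $|y|<|x|$, so it has no directed cycles. Hence it witnesses $\mathrm{SOP}_n$ for every $n\geq3$.

If $k$ is definable, so is $B_0=B\cap k$. We have $aB_0\subsetneq k\cap\mcO\subset B_0$, and therefore
\[ B_0\supsetneq aB_0\supsetneq a^2B_0\supsetneq\cdots \]
is a strict chain of uniformly definable sets.
\end{proof}

\end{document}
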